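\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cond}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{Bootstrapping Particle Filters with Low-variance Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Monte Carlo variance of a particle filter from a single run when resampling is residual, stratified or systematic.
These are the schemes used in practice, but the available genealogical estimators were designed for multinomial resampling and can err in either direction here.
There are two obstacles: offspring numbers of unrelated particles are dependent, and the future contribution of a particle is observed only if it survives.
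We regard the filter as a multi-phase sample and weight each final particle by a product along its ancestral line, with one factor for the initial sample and one for each resampling step.
The resulting estimator has no tuning parameter and is consistent for residual resampling and for systematic resampling in random order.
For stratified and systematic resampling in the original order, we prove that batching the first factor suffices.
In every case we give a closed form that needs no further simulation.
\end{abstract}

\section{Introduction}
Particle filters were introduced in \cite{GSS} for nonlinear state space models and are now a standard tool for computing filtering distributions and likelihoods.
At each time a population of $N$ particles is weighted, resampled and moved.
The output needs a standard error.
Since one run may use the whole computing budget, this error should be estimated from the run itself.

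Chan and Lai \cite{CL} found that this is possible if the final particles are grouped by their ancestor at time zero.
Lee and Whiteley \cite{LW} obtained unbiased versions, and later work treats long horizons, adaptive algorithms and backward sampling \cite{OD,DG,JLP}.
These results assume multinomial resampling, apart from a variant in \cite{CL} with independent offspring numbers.
Practitioners prefer residual \cite{LC}, stratified \cite{Kit} or systematic \cite{CCF} resampling.
These schemes control the noise through dependence among offspring numbers, and the genealogical estimators do not account for it.
Their theory is also harder.
A central limit theorem for residual resampling is in \cite{DCM}.
Stratified resampling is consistent, whereas systematic resampling can fail when the order of the particles is unfavorable \cite{DCM,GCW}.
The asymptotic variance of one stratified step was found in \cite{FJ}, and later steps were treated there under a conjecture.
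To our knowledge, no consistent single-run variance estimator has been available for any of the three schemes.

In this paper we construct such estimators.
The starting point is Saegusa's bootstrap for two-phase sampling \cite{Sae}, where each observation receives a product of two weights.
The second weight imitates the sampling design and so reproduces the covariances between units.
The first is i.i.d., and its variance is tuned so that the product has variance one.
A particle filter is a sample with many phases, which suggests a product along each ancestral line.
Two features are new.
The value of a particle is the total of its descendants, which is observed with noise or not at all.
Also, the factors for the resampling steps can already have variance far above one, so that no choice of the first variance corrects them.

We make three contributions.
First, we solve the tuning problem with a pair of product weights whose covariance is exactly one within each family.
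We prove that the resulting estimator is consistent under three conditions on the resampling scheme.
As in \cite{Sae}, the proof separates the phases and conditions on the earlier ones.

Second, we verify these conditions for residual resampling and for systematic resampling in random order.
In the systematic case the potentials need only be positive and bounded above.
The proof rests on an exact formula for the offspring covariances and a bound on them that holds for all weights.

Third, we treat stratified and systematic resampling without shuffling, as they are usually implemented.
Here the dependence between families is local, and we show that batches of $L$ consecutive families estimate the variance with error $O(1/L)$.
For unshuffled systematic resampling we need a uniform Cram\'er condition, and $L$ must grow slowly.
All results are for a fixed horizon and concern variances. We do not address asymptotic normality.

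Section \ref{sec:2} fixes notation and recalls the variance decomposition.
The weights are constructed in Section \ref{sec:3}, and the general theorem is stated in Section \ref{sec:4}.
Section \ref{sec:5} applies it to the standard schemes, and Section \ref{sec:6} works out an example.
The Appendix contains the proofs.

\section{Particle Filters, Resampling, and Variance}
\label{sec:2}
\subsection{Particle filters}
Fix a horizon $n$.
Let $M_0$ be a probability measure on a measurable space $E_0$, and let $M_t$ be a Markov kernel from $E_{t-1}$ to $E_t$.
Throughout, the potentials $G_t$ are measurable with $0<G_t\le\bar G<\infty$.
Define
\[
\gamma_0=M_0,\quad \gamma_{t+1}(f)=\gamma_t(G_tM_{t+1}f),\quad \eta_t=\gamma_t/\gamma_t(1),\quad \bar w_t=G_t/\eta_t(G_t).
\]
The target is $\gamma=\gamma_n(\varphi)$ for a bounded measurable $\varphi$. The choice $\varphi=1$ gives the likelihood.

The filter starts from $X_0^1,\ldots,X_0^N$ i.i.d.\ $M_0$.
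At time $t<n$ it computes
\[
c_t=N^{-1}\sum_aG_t(X_t^a),\qquad w_t^a=G_t(X_t^a)/c_t,
\]
and draws offspring numbers $\xi_t^a$ with sum $N$ and conditional means $w_t^a$.
The offspring are listed in the order of their parents and move independently according to $M_{t+1}$.
With $\Gamma_t=\prod_{s<t}c_s$, the estimator is
\[
\hat\gamma=N^{-1}\sum_jY_j,\qquad Y_j=\Gamma_n\varphi(X_n^j).
\]
Let $A_t(j)$ be the index of the time $t$ ancestor of $X_n^j$.
Let $\G_t$ and $\F_t$ be the histories just before and just after the particles $X_t^a$ are drawn, and put $C_t^{ab}=\mathrm{Cov}(\xi_t^a,\xi_t^b\mid\F_t)$.

We drop the index $t$ when it is clear.
We write $|\cdot|$ for the Euclidean norm or for cardinality, $\{x\}$ for the fractional part, and $e(x)=\exp(2\pi\mathrm{i}x)$.
Constants implied by $\lesssim$ may depend on the model, the scheme and the test functions, but not on $N$ or on the batch length $L$ below.

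\subsection{Resampling}
\emph{Residual resampling} gives particle $a$ first $\lfloor w^a\rfloor$ offspring.
With $r^a=\{w^a\}$ and $R=\sum_ar^a$, it then adds $R$ independent draws with probabilities $r^a/R$.

\emph{Stratified resampling} puts $\theta^a=\sum_{i<a}w^i$ and draws one uniform point from each interval $(p-1,p]$, $p=1,\ldots,N$, independently.
Then $\xi^a$ is the number of points in $(\theta^a,\theta^a+w^a]$.

\emph{Systematic resampling} draws one uniform $U\in(0,1)$ and puts
\[
\theta^a=U+\sum_{i<a}w^i,\qquad \xi^a=\lfloor\theta^a+w^a\rfloor-\lfloor\theta^a\rfloor .
\]
In \emph{random order}, the sum runs instead over the particles that precede $a$ in a new uniform random permutation at each step.

\subsection{Variance decomposition}
Let $h_n=\varphi$, $m_t=M_{t+1}h_{t+1}$ and $h_t=G_tm_t$.
The sequence
\begin{equation}\label{mart}
N\gamma,\ \ldots,\ \Gamma_t\sum_ah_t(X_t^a),\ \ \Gamma_{t+1}\sum_a\xi_t^am_t(X_t^a),\ \ldots,\ N\hat\gamma
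\end{equation}
is a martingale along $\G_0,\F_0,\G_1,\ldots,\F_n$ (see \cite{DM}).
Hence $\hat\gamma$ is unbiased and $N\Var(\hat\gamma)=E\Lambda_N$, where
\begin{align*}
\Lambda_N&=\sum_{t\le n}\Lambda_t^{\rm mut}+\sum_{t<n}\Lambda_t^{\rm res},\qquad
\Lambda_t^{\rm mut}=\frac{\Gamma_t^2}{N}\sum_a\Var\big(h_t(X_t^a)\mid\G_t\big),\\
\Lambda_t^{\rm res}&=\frac{\Gamma_{t+1}^2}{N}\sum_{a,b}C_t^{ab}m_t(X_t^a)m_t(X_t^b).
\end{align*}
The functions $h_t$ and $m_t$ are unknown, so $\Lambda_N$ cannot be computed.

\section{The bootstrap}
\label{sec:3}
\subsection{Bootstrap weights}
Divide $\{1,\ldots,N\}$ into batches $B$ of $L$ consecutive indices, the last possibly shorter.
Let $B_t$ be the set of time $t$ descendants of $B$.
Write $a\sim b$ if two particles descend from the same batch.
For $L=1$ the sets $B_t$ are the families.

Let $\epsilon_B$ and $\epsilon_{t,B}$ be independent random signs.
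For each $t<n$, run the resampling scheme once more on the stored weights $w_t$, independently of everything else, and call the result $\xi_t^*$.
No particle is moved in this step.
For $j\in B_n$ define two weights
\begin{equation}\label{weights}
W_j^\pm=(1+\epsilon_B)\prod_{t<n}\left\{1+(1\pm\epsilon_{t,B})\left(\frac{\xi_t^{*A_t(j)}}{w_t^{A_t(j)}}-1\right)\right\}.
\end{equation}
The first factor represents the initial sample and the others represent the resampling steps.
Let $E^*$ denote expectation given the run.
Each factor has mean one.
Since $(1+\epsilon)(1-\epsilon)=0$ for a sign $\epsilon$,
\begin{equation}\label{cov}
E^*(W_i^+-1)(W_j^--1)=
\begin{cases}1,&i\sim j,\\ \prod_{t<n}\big(1+\kappa_t(i,j)\big)-1,&i\not\sim j,\end{cases}
\end{equation}
where $\kappa_t(i,j)=C_t^{ab}/(w_t^aw_t^b)$ with $a=A_t(i)$ and $b=A_t(j)$.

\begin{remark}[Tuning of the weights]
In \cite{Sae} the phase II weight has variance about $1-p$, where $p$ is the sampling fraction.
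A phase I variance of $p/(2-p)$ then gives the product variance one.
Here $\xi^{*a}/w^a$ has variance about $1/w^a$ when $w^a$ is small, so this equation has no solution.
The pairing in (\ref{weights}) gives the value one exactly and keeps the covariances between batches.
Complementary half samples are a classical device in survey sampling \cite{McC}.
\end{remark}

\subsection{Variance estimators}
Let $Y_B=\sum_{j\in B_n}Y_j$ and
\[
T^\pm=N^{-1/2}\Big\{\sum_j(W_j^\pm-1)Y_j-\hat\gamma\sum_B|B|\epsilon_B\Big\}.
\]
If only the first factor in (\ref{weights}) is used, then $E^*T^+T^-$ is the \emph{batch estimator}
\[
\hat V_L=N^{-1}\sum_B(Y_B-|B|\hat\gamma)^2 .
\]
With all factors and $L=1$, (\ref{cov}) shows that $E^*T^+T^-$ is the \emph{product estimator}
\begin{equation}\label{V}
\hat V=\hat V_1+N^{-1}\sum_{i\not\sim j}Y_iY_j\Big\{\prod_{t<n}\big(1+\kappa_t(i,j)\big)-1\Big\}.
\end{equation}
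The terms of (\ref{V}) that are linear in $\kappa_t$ equal $N^{-1}\sum_{a\not\sim b}C_t^{ab}H_t^aH_t^b$, where
\[
H_t^a=\frac1{w_t^a}\sum_{j:A_t(j)=a}Y_j
\]
is an inverse probability weighted estimate \cite{HT} of $\Gamma_{t+1}m_t(X_t^a)$.

\begin{remark}[Relation to earlier estimators]
For a centered test function, $\hat V_1/\Gamma_n^2$ is the estimator of \cite{CL}.
Under multinomial resampling $\kappa_t=-1/N$, and the second term of (\ref{V}) is to first order the correction in \cite{LW}.
The estimator $\hat V_L$ applies batch means \cite{Car} to the order of the initial particles.
\end{remark}

\section{Main Results}
\label{sec:4}
\subsection{Conditions on the resampling scheme}
For an $N\times N$ matrix $D$, define a seminorm of its off-diagonal part by
\[
\|D\|_\circ=\inf\Big\{\sum_a\omega_a:\ \omega_a\ge0,\ |D^{ab}|\le(\omega_a\omega_b)^{1/2}\text{ for all }a\ne b\Big\}.
\]
The triangle inequality follows from the Cauchy--Schwarz inequality.
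Also $\|xy^T\|_\circ\le2|x||y|$ and $\|D\|_\circ\le N\max_{a\neq b}|D^{ab}|$.
Each condition below is required for all $t<n$.

\begin{cond}[Variance bound]\label{c1}
Uniformly in the weights and in $u\in\mathbb R^N$, $\sum_{a,b}C_t^{ab}u_au_b\lesssim\sum_a(1+w_t^a)u_a^2$.
\end{cond}

\begin{cond}[Averaging over batches]\label{c2}
For bounded measurable $f$, let $d_B=\sum_{a\in B_t}(\xi_t^a-w_t^a)f(X_t^a)$. Then
$N^{-1}\sum_B\{d_B^2-E(d_B^2\mid\F_t)\}\to_P0$.
\end{cond}

\begin{cond}[Diffuse covariances]\label{c3}
For every $\varepsilon>0$ there are an integer $q$ and $\F_t$-measurable vectors $x_l,y_l$, $l\le q$, of Euclidean norm at most $q$, such that
$\|C_t-\sum_{l\le q}x_ly_l^T\|_\circ\le\varepsilon$ with probability tending to one.
\end{cond}

\subsection{Bootstrap consistency}
\begin{thm}\label{main}
Suppose that Conditions \ref{c1}--\ref{c3} hold with $L=1$. Then
\[
\hat V-\Lambda_N\to_P0 .
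\]
If moreover $\Lambda_N\to_P\sigma^2$ for a constant $\sigma^2$, then $N\Var(\hat\gamma)\to\sigma^2$ and $\hat V\to_P\sigma^2$.
\end{thm}

The proof follows the factors of the weights.
Split $\Lambda_t^{\rm res}=\Lambda_t^{\rm in}+\Lambda_t^{\rm out}$ according to whether $a\sim b$.
The first factor recovers all mutation terms and the terms $\Lambda_t^{\rm in}$.
The factor for step $t$ recovers $\Lambda_t^{\rm out}$.
A single $H_t^a$ is very noisy, but Condition \ref{c3} reduces the quadratic form to finitely many averages, in which the noise vanishes.
Finally, interactions between different resampling steps are negligible.
The first of these assertions holds for batches of any length $o(N)$, and we record it separately.

\begin{lemma}\label{first}
If $L=o(N)$ and Conditions \ref{c1} and \ref{c2} hold, then
\[
\hat V_L=\sum_{t\le n}\Lambda_t^{\rm mut}+\sum_{t<n}\Lambda_t^{\rm in}+o_P(1).
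\]
\end{lemma}

\section{Applications to the Standard Schemes}
\label{sec:5}
\subsection{Residual resampling and systematic resampling in random order}
We begin with the covariances of systematic resampling.
In random order this scheme is the survey design of \cite{HR}; see \cite{BV} for other exact formulas for its joint inclusion probabilities.
Put $\alpha_k^a=e(kw^a)-1$.

\begin{lemma}\label{syscov}
For systematic resampling in random order and $a\ne b$,
\begin{equation}\label{Cab}
C^{ab}=-\sum_{k\ne0}\frac{\alpha_k^a\alpha_k^bJ_k^{ab}}{4\pi^2k^2},\qquad
J_k^{ab}=\int_0^1\prod_{i\ne a,b}(1+y\alpha_k^i)\,dy .
\end{equation}
For all $N$ and all weights, $\|C\|_\circ\le2$ and $\sum_{a,b}C^{ab}u_au_b\le3|u|^2$.
\end{lemma}

Define functions $r_t=\{\bar w_t\}$ and $\alpha_{t,k}=e(k\bar w_t)-1$ on $E_t$.
The limiting variances below have the form
\begin{align}\label{sigma}
\sigma^2={}&\Var_{M_0}(h_0)+\sum_{t<n}\gamma_{t+1}(1)\,\gamma_t\big(G_t(M_{t+1}h_{t+1}^2-m_t^2)\big)\nonumber\\
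&+\sum_{t<n}\gamma_{t+1}(1)^2\tau_t .
\end{align}

\begin{thm}\label{diffuse}
Residual resampling and systematic resampling in random order satisfy Conditions \ref{c1}--\ref{c3} with $L=1$.
Moreover $N\Var(\hat\gamma)\to\sigma^2$ and $\hat V\to_P\sigma^2$ in the following cases.

\noindent(1) Resampling is residual and $\eta_t(\bar w_t\in\mathbb Z)=0$ for $t<n$. Then
\[
\tau_t=\eta_t(r_tm_t^2)-\eta_t(r_tm_t)^2/\eta_t(r_t).
\]
\noindent(2) Resampling is systematic in random order. Then
\[
\tau_t=\eta_t\big(r_t(1-r_t)m_t^2\big)+\sum_{k\ge1}\frac1{\pi^2k^2}\,\mathrm{Re}\,\frac{\eta_t(\alpha_{t,k}m_t)^2}{\eta_t(\alpha_{t,k})} .
\]
\end{thm}

Here and in the next result, terms with a zero denominator are omitted.
The limit in (1) is known \cite{DCM}; the new assertion there is the consistency of $\hat V$.
Neither case requires the bootstrap to be simulated.

\begin{cor}\label{closed}
In cases (1) and (2) respectively, $\sigma^2$ is consistently estimated by
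\[
\hat V_1-\sum_{t<n}\frac{(\sum_ar_t^aH_t^a)^2}{N\sum_ar_t^a}
\qquad\text{and}\qquad
\hat V_1+\sum_{t<n}\sum_{k=1}^{K_N}\frac1{\pi^2k^2}\,\mathrm{Re}\,\frac{(\sum_a\alpha_{t,k}^aH_t^a)^2}{N\sum_a\alpha_{t,k}^a},
\]
for any $K_N\to\infty$. In both cases $\hat V_1$ alone converges to (\ref{sigma}) with only the first term of each $\tau_t$ retained.
\end{cor}

The two estimators cost $O(nN)$ and $O(nNK_N)$ operations.

\subsection{Stratified and systematic resampling in the original order}
Without shuffling, neighboring particles have strongly dependent offspring numbers, and Condition \ref{c3} is not available.
However, each $B_t$ is an interval of indices, so long batches contain most of the dependent pairs.
Let $\chi_t(x,u)=\int e(uG_t)\,dM_t(x,\cdot)$, where $M_0(x,\cdot)$ means $M_0$.

\begin{cond}[Nonlattice potentials]\label{c4}
$|\chi_t(x,u)|<1$ for all $t<n$, all $x$ and all $u\ne0$.
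\end{cond}
\begin{cond}[Uniform Cram\'er condition]\label{c5}
$\sup_x\sup_{|u|\ge u_0}|\chi_t(x,u)|<1$ for all $t<n$ and all $u_0>0$.
\end{cond}

The first condition holds whenever the law of $G_t$ under each $M_t(x,\cdot)$ is not purely atomic.
The second holds if $M_t(x,\cdot)\ge\varepsilon\nu_t$ for all $x$, for some $\varepsilon>0$ and some probability $\nu_t$ under which the law of $G_t$ has an absolutely continuous component.

\begin{thm}\label{ordered}
Suppose that resampling is stratified and Condition \ref{c4} holds, or that it is systematic in the original order and Condition \ref{c5} holds.
Then $N\Var(\hat\gamma)$ has a finite limit $\sigma^2$, and for each fixed $L$
\[
\hat V_L\to_Pv_L\quad\text{for a constant $v_L$ with}\quad|v_L-\sigma^2|\lesssim1/L .
\]
Hence $\hat V_L\to_P\sigma^2$ if $L\to\infty$ slowly enough.
For stratified resampling this holds whenever $L\to\infty$ and $L=o(N)$.
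\end{thm}

\subsection{Filter means}
Let $\hat\eta=N^{-1}\sum_j\varphi(X_n^j)$ and $\bar\varphi=\varphi-\eta_n(\varphi)$.
We display the dependence on the test function.

\begin{cor}\label{filter}
Let $\tilde V$ be any of the consistent estimators in Theorems \ref{diffuse} and \ref{ordered} or Corollary \ref{closed}.
Then $\sqrt N(\hat\eta-\eta_n(\varphi))$ differs by $o_P(1)$ from a centered variable whose variance tends to $\sigma^2(\bar\varphi)/\gamma_n(1)^2$.
This limit is consistently estimated by $\tilde V(\varphi-\hat\eta)/\Gamma_n^2$.
\end{cor}

\section{A Numerical Example}
\label{sec:6}
Let $n=1$ and $E_0=E_1=\{-1,1\}$.
Take $M_0$ uniform, $G_0(x)=1+x/4$, $M_1$ the identity kernel and $\varphi(x)=x-1/4$.
Then $\eta_1(\varphi)=0$ and $\Var_{M_0}(h_0)=225/256$.
Theorem \ref{diffuse} and Corollary \ref{closed} give the following exact limits.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
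Resampling&$N\Var(\hat\gamma)$ and $\hat V$&Estimator of \cite{CL}\\\hline
Residual&$321/256$&$393/256$\\\hline
Systematic, random order&$305/256$&$276/256$\\\hline
\end{tabular}
\end{center}
The existing estimator is too large in the first case and too small in the second.
It therefore cannot be used as a conservative bound.

\section{Appendix}
\subsection{Additional Notations}
Let $\tilde\xi^a=\xi^a-w^a$, $\bar H^a=(w^a)^{-1}\sum_{j:A_t(j)=a}|Y_j|$, and $\Delta(\delta)=N^{-1}|\{a:w^a<\delta\}|$.
We often use $\Gamma_t\lesssim1$ and $\Gamma_{t+1}w_t^a\lesssim\Gamma_t$.
We also use that a nonnegative variable is $O_P(b_N)$ or $o_P(b_N)$ if its conditional mean is.

Suppose that $N\Var(\hat\gamma)$ is bounded for every horizon $t\le n$ and every bounded test function.
Under Condition \ref{c1} this is true because $\Lambda_N\lesssim1$.
Then Chebyshev's inequality gives, for bounded $f$,
\begin{equation}\label{lln}
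\Gamma_t\to_P\gamma_t(1),\quad N^{-1}\sum_af(X_t^a)\to_P\eta_t(f),\quad\max_a|w_t^a-\bar w_t(X_t^a)|\to_P0 .
\end{equation}
In particular, all weights are below a fixed constant with probability tending to one.
Since $G_t>0$, $\Delta(\delta)\to0$ in probability as $N\to\infty$ followed by $\delta\to0$.

\subsection{Proofs}
\subsubsection{The first factor}
\begin{lemma}\label{mom}
Let $t<n$, let $u$ be an $\F_t$-measurable vector, and let $S=\sum_ju_{A_t(j)}Y_j$. Then
$E(S\mid\F_t)=\Gamma_{t+1}\sum_au_aw^am_t(X_t^a)$.
Under Condition \ref{c1}, $\Var(S\mid\F_t)\lesssim|u|^2$.
\end{lemma}
\begin{proof}
Let each particle inherit the value $u_a$ of its time $t$ ancestor, and insert these values in (\ref{mart}).
The sequence remains a martingale from $\F_t$ on, which gives the mean.
Let $Q_s$ be the sum of the squared inherited values at time $s$.
The mutation and resampling increments at time $s$ have conditional variances $\lesssim\Gamma_sQ_s$.
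The formula for the mean, with horizon $s$ and $\varphi=1$, gives $E(\Gamma_sQ_s\mid\F_t)\lesssim|u|^2$.
\end{proof}

Take $t=0$ and $u=1_B$ and add the variance of the initial sample.
This gives $E(Y_B-|B|\gamma)^2\lesssim|B|$.
With $\varphi=1$ and horizon $t$ it gives $E(\Gamma_t|B_t|)^2\lesssim|B|^2$.
Hence, for $L=o(N)$,
\begin{equation}\label{size}
\sum_B|B_t|^2=O_P(NL)=o_P(N^2),\qquad\max_B|B_t|=o_P(N).
\end{equation}

\begin{proof}[Proof of Lemma \ref{first}]
Since $N^{-1}\sum_B|B|^2(\hat\gamma-\gamma)^2=O_P(L/N)$, we may replace $\hat V_L$ by
\[
V_L^\circ=N^{-1}\sum_B(Y_B-|B|\gamma)^2,
\]
which is $O_P(1)$.
Restrict (\ref{mart}) to the descendants of $B$ and subtract $|B|\gamma$.
This gives a martingale from $0$ to $Y_B-|B|\gamma$.
Consider one of its steps at time $t$, from $Z_B$ to $Z_B+D_B$.
We have $E\sum_BZ_B^2\lesssim N$.

The cross term $N^{-1}\sum_BZ_BD_B$ has conditional mean zero.
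By independence or by Condition \ref{c1}, its conditional variance is
$\lesssim N^{-2}\sum_BZ_B^2|B_t|$, which is $o_P(1)$ by (\ref{size}).

At a mutation step the $D_B$ are conditionally independent, with fourth moments $\lesssim|B_t|^2$.
Thus $N^{-1}\sum_BD_B^2=\Lambda_t^{\rm mut}+o_P(1)$ by (\ref{size}).
At a resampling step $N^{-1}\sum_BD_B^2=\Lambda_t^{\rm in}+o_P(1)$ by Condition \ref{c2}.
Sum over the $2n+1$ steps.
\end{proof}

\subsubsection{The remaining factors}
\begin{proof}[Proof of Theorem \ref{main}]
We first treat the terms of (\ref{V}) that are linear in $\kappa_t$.
Put $\bar m^a=\Gamma_{t+1}m_t(X_t^a)$.
Lemma \ref{mom} gives $E(H^a\mid\F_t)=\bar m^a$, $E(\bar H^a\mid\F_t)\lesssim1$ and $E((w^a\bar H^a)^2\mid\F_t)\lesssim1$.
For every $\F_t$-measurable $x$ with $|x|\le q$ we claim that
\begin{equation}\label{avg}
N^{-1/2}\sum_ax_a(H^a-\bar m^a)\to_P0,\qquad
N^{-1}\sum_B\Big(\sum_{a\in B_t}|x_a|\bar H^a\Big)^2\to_P0 .
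\end{equation}
The particles with $w^a<\delta$ are negligible in both sums as $\delta\to0$, because
\[
E\Big(N^{-1/2}\sum_{w^a<\delta}|x_a|(\bar H^a+|\bar m^a|)\Bigm|\F_t\Big)\lesssim q\,\Delta(\delta)^{1/2}.
\]
For the other particles, the first sum is centered and has conditional variance $\lesssim q^2/(N\delta^2)$ by Lemma \ref{mom}.
By the Cauchy--Schwarz inequality within each $B_t$, the second has conditional mean $\lesssim q^2\max_B|B_t|/(N\delta^2)$.
This proves (\ref{avg}).

If $|D^{ab}|\le(\omega_a\omega_b)^{1/2}$ for $a\neq b$, with $\omega$ being $\F_t$-measurable, then
\begin{equation}\label{rem}
N^{-1}\sum_{a\ne b}|D^{ab}|\bar H^a\bar H^b\le\Big(N^{-1/2}\sum_a\omega_a^{1/2}\bar H^a\Big)^2 .
\end{equation}
The quantity in parentheses has conditional mean $\lesssim(\sum_a\omega_a)^{1/2}$.
The second part of (\ref{avg}) and the bound (\ref{rem}) also hold with $|\bar m^a|$ in place of $\bar H^a$.
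Now use Condition \ref{c3}.
Apply (\ref{avg}) to each $x_ly_l^T$ and (\ref{rem}) to the remainder, and let $\varepsilon\to0$. We obtain
\[
N^{-1}\sum_{a\not\sim b}C_t^{ab}H^aH^b=\Lambda_t^{\rm out}+o_P(1).
\]

Next consider the term of (\ref{V}) that contains the product over times $t_1<\cdots<t_l$, with $l\ge2$.
Condition \ref{c3} provides $\omega_t$ with $|C_t^{ab}|\le(\omega_t^a\omega_t^b)^{1/2}$ for $a\neq b$ and $\sum_a\omega_t^a=O_P(1)$.
Put $z_t^a=(\omega_t^a)^{1/2}/w_t^a$. The absolute value of the term is
\[
\lesssim N^{-1}\Big(\sum_j\prod_{i\le l}z_{t_i}^{A_{t_i}(j)}\Big)^2 ,
\]
so we must show that the sum over $j$ is $o_P(\sqrt N)$.

Let $u\ge0$ be $\F_t$-measurable, and let the descendants of particle $a$ inherit the value $u_az_t^a$.
By Lemma \ref{mom} and (\ref{lln}), the sum of these values at any later time is of the order in probability of
\begin{equation}\label{pass}
\sum_au_a(\omega_t^a)^{1/2}=O_P(|u|).
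\end{equation}
At $t=t_1$ we have $u\equiv1$, so this sum is $O_P(\sqrt N)$.
The conditional probability that a particle with $z_t^a>\varepsilon\sqrt N$ has offspring is at most
\[
\sum_{a:z_t^a>\varepsilon\sqrt N}w_t^a\le\varepsilon^{-1}\Big(\sum_a\omega_t^a\Big)^{1/2}\Delta(\delta_N)^{1/2},
\qquad\delta_N=\frac{(\sum_a\omega_t^a)^{1/2}}{\varepsilon\sqrt N},
\]
which tends to zero in probability.
So the vector $u$ inherited at time $t_2$ satisfies $|u|^2\le\max_au_a\sum_au_a=o_P(N)$.
By (\ref{pass}) the sum is $o_P(\sqrt N)$ after the second factor.
It stays so after each further factor, since $|u|\le\sum_au_a$.

Together with Lemma \ref{first} this proves $\hat V-\Lambda_N\to_P0$.
The last assertion follows because $\Lambda_N$ is bounded and $E\Lambda_N=N\Var(\hat\gamma)$.
\end{proof}

\subsubsection{Schemes with independent draws}
\begin{lemma}\label{indep}
Residual and stratified resampling satisfy Condition \ref{c1}, and Condition \ref{c2} for every $L=o(N)$.
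\end{lemma}
\begin{proof}
In both schemes the random part consists of at most $N$ independent draws, with laws $\nu_p$ such that $\sum_p\nu_p(a)\le w^a$.
Hence $\sum_{a,b}C^{ab}u_au_b\le\sum_aw^au_a^2$.

Condition on $\F_t$.
Write $d_B=\sum_pd_{pB}$ as a sum over the centered draws, and put $d_B^{(p)}=d_B-d_{pB}$ and $w(B)=\sum_{a\in B_t}w^a$.
Then $E(d_B^{(p)})^2\lesssim w(B)$, $\sum_B|d_{pB}|\lesssim1$, and
\[
\sum_Bd_B^2-\sum_B(d_B^{(p)})^2=2\sum_Bd_B^{(p)}d_{pB}+\sum_Bd_{pB}^2 .
\]
The right side has second moment $\lesssim1+\sum_B\nu_p(B_t)w(B)$.
The Efron--Stein inequality \cite{ES} states that $\Var(Z)\le\sum_pE(Z-Z_p)^2$ whenever $Z_p$ does not depend on draw $p$.
It gives $\Var(\sum_Bd_B^2)\lesssim N+\sum_Bw(B)^2$.
This is $o_P(N^2)$ by (\ref{lln}) and (\ref{size}).
\end{proof}

\subsubsection{Systematic resampling in random order}
For any order, $\tilde\xi^a=\{\theta^a\}-\{\theta^a+w^a\}$.
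As a function of $\theta^a$ it has the Fourier series
\begin{equation}\label{four}
\tilde\xi^a=\sum_{k\ne0}\frac{\alpha_k^a}{2\pi\mathrm ik}\,e(k\theta^a).
\end{equation}
Place the ordered particles on a circle, and let $I$ be the set strictly between $a$ and $b$ on the arc from $a$ to $b$.
The total weight is an integer, so $\theta^b-\theta^a=w^a+\sum_{i\in I}w^i$ modulo one.
Parseval's identity in $U$ and the relation $\overline{\alpha_k^a}\,e(kw^a)=-\alpha_k^a$ show that, given the order,
\begin{equation}\label{given}
E\tilde\xi^a\tilde\xi^b=-\sum_{k\ne0}\frac{\alpha_k^a\alpha_k^b}{4\pi^2k^2}\,e\Big(k\sum_{i\in I}w^i\Big),\qquad a\neq b .
\end{equation}
By symmetry either of the two arcs may be used. Put $\mathcal A_k=\sum_i|\alpha_k^i|^2$.

\begin{proof}[Proof of Lemma \ref{syscov}]
Generate the order by i.i.d.\ uniform labels in $(0,1)$.
The arc from the label of $a$ to that of $b$ has a uniform length $y$.
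Every other particle lies in it independently with probability $y$.
Averaging (\ref{given}) gives (\ref{Cab}).

Let $\Pi(y)$ be the integrand of $J_k^{ab}$.
Since $2\,\mathrm{Re}\,\alpha_k^i=-|\alpha_k^i|^2$, we have $|1+y\alpha_k^i|^2=1-y(1-y)|\alpha_k^i|^2$.
The two omitted particles contribute at most $8$ to $\mathcal A_k$. Hence
\begin{equation}\label{Pi}
|\Pi(y)|\le\exp\{1-y(1-y)\mathcal A_k/2\},\qquad\int_0^1|\Pi|\le22/\mathcal A_k .
\end{equation}
Taking $\omega_a$ proportional to $|\alpha_k^a|^2$, we see that the $k$th term of (\ref{Cab}) has seminorm at most $22/(4\pi^2k^2)$.
These bounds sum to $11/6$.
The last assertion follows from this, the Cauchy--Schwarz inequality and $C^{aa}=r^a(1-r^a)\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diffuse}]
For residual resampling $C^{ab}=-r^ar^b/R$ when $a\ne b$, and $\sum_a(r^a)^2/R\le1$; if $R=0$ then $C=0$.
So Condition \ref{c3} holds with $q=1$, and Lemma \ref{indep} gives the other conditions.
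Further,
\[
\Lambda_t^{\rm res}=\Gamma_{t+1}^2N^{-1}\Big\{\sum_ar^am_t(X_t^a)^2-\Big(\sum_ar^am_t(X_t^a)\Big)^2\Big/R\Big\}.
\]
If $\eta_t(\bar w_t\in\mathbb Z)=0$, this converges to $\gamma_{t+1}(1)^2\tau_t$ by (\ref{lln}).

For systematic resampling, Condition \ref{c1} is part of Lemma \ref{syscov}.
Fix $k\ne0$ and let $\mu_k=\eta_t(\alpha_{t,k})$, so that $\mathrm{Re}\,\mu_k=-\eta_t(|\alpha_{t,k}|^2)/2$.

\emph{The case $\mu_k\ne0$.}
By (\ref{lln}), $\mathcal A_k/N$ has a positive limit, and $\Pi(s/N)\to_P\exp(s\mu_k)$ locally uniformly in $s$ and uniformly in $a,b$.
Near $y=1$ use
\[
1+(1-y)\alpha_k^i=e(kw^i)(1+y\overline{\alpha_k^i}),\qquad\prod_{i\ne a,b}e(kw^i)=e(-kw^a-kw^b).
\]
Dominated convergence, based on (\ref{Pi}), gives
$NJ_k^{ab}=-1/\mu_k-e(-kw^a-kw^b)/\overline{\mu_k}+o_P(1)$.
Thus the terms $k$ and $-k$ of (\ref{Cab}) add up to
\begin{equation}\label{kernel}
\frac1{N\pi^2k^2}\,\mathrm{Re}\,\frac{\alpha_k^a\alpha_k^b}{\mu_k}+o_P(1/N),\qquad\text{uniformly in }a\ne b .
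\end{equation}

\emph{The case $\mu_k=0$.}
Now $k\bar w_t$ is an integer $\eta_t$-almost surely.
By unbiasedness, the particles almost surely avoid any given $\eta_t$-null set.
With $\zeta=\eta_t(G_t)/c_t-1\to_P0$ we therefore have
\begin{equation}\label{deg}
\alpha_k^i=2\pi\mathrm ik\zeta\,\bar w_t(X_t^i)+O(\zeta^2).
\end{equation}
When all $|\alpha_k^i|\le1/2$, we have $\Pi'=\Pi\cdot\{\sum_{i\ne a,b}\alpha_k^i+O(\mathcal A_k)\}$.
Integrate over $[0,1]$ and use (\ref{Pi}) to get $|J_k^{ab}\sum_{i\ne a,b}\alpha_k^i|\lesssim1$.
By (\ref{deg}) the $k$th term of (\ref{Cab}) is $O_P(|\zeta|/N)$ uniformly in $a\neq b$.

The terms with $|k|>K$ have total seminorm $\lesssim1/K$, and the leading matrix in (\ref{kernel}) has rank at most two.
This proves Condition \ref{c3}.
For bounded $f$ we have $|N^{-1}\sum_{a\ne b}D^{ab}f(X_t^a)f(X_t^b)|\lesssim\|D\|_\circ$.
Together with (\ref{kernel}), (\ref{lln}) and $C^{aa}=r^a(1-r^a)$, this gives $\Lambda_t^{\rm res}\to_P\gamma_{t+1}(1)^2\tau_t$.

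It remains to check Condition \ref{c2}.
Since $\xi^a\le w^a+1$, family sizes are below a fixed constant with probability tending to one.
The diagonal terms of $\sum_Bd_B^2$ are handled by Condition \ref{c1} and the identity
$(\tilde\xi^a)^2=r^a(1-r^a)+(1-2r^a)\tilde\xi^a$.
The other terms, summed and divided by $N$, have conditional second moment at most a constant times
\[
N^{-1}+\max\big|E(\tilde\xi^{a_1}\tilde\xi^{a_2}\tilde\xi^{a_3}\tilde\xi^{a_4}\mid\F_t)\big|,
\]
where the maximum is over distinct indices.
Replace each series (\ref{four}) by its Fej\'er mean of order $K$.
These means are bounded by one and each $\theta^a$ is uniform modulo one, so the error is $\lesssim K^{-1/2}$.
We are left with finitely many terms, each bounded by a constant times
\[
|\alpha_{k_1}^{a_1}|\,\Big|E\Big(e\Big(\sum_{l\le4}k_l\theta^{a_l}\Big)\Bigm|\F_t\Big)\Big|,\qquad k_1\ne0 .
\]
If $\mu_{k_1}=0$, the first factor vanishes uniformly by (\ref{deg}).
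Otherwise condition on $U$ and the four labels, which cut $(0,1)$ into five intervals.
Let $y,y'$ be the lengths of the two intervals next to the label of $a_1$.
Each other particle $i$ contributes an independent factor $e(\kappa w^i)$, where the integer $\kappa$ depends on its interval and differs by $k_1$ between these two.
The mean of this factor has squared modulus at most $1-yy'|\alpha_{k_1}^i|^2$.
So the expectation is at most $E\exp\{-yy'(\mathcal A_{k_1}-16)/2\}$, with the mean taken over $y,y'$.
This tends to zero because $\mathcal A_{k_1}\to_P\infty$.

For both schemes the terms $\Lambda_t^{\rm mut}$ converge to the first line of (\ref{sigma}).
Indeed, for bounded $f$, the average $\Gamma_{t+1}N^{-1}\sum_a\xi_t^af(X_t^a)$ has mean $\gamma_t(G_tf)$ and variance $O(1/N)$.
Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
The off-diagonal part of $\Lambda_t^{\rm in}$ is $\lesssim\|C_t\|_\circ\max_B|B_t|/N=o_P(1)$.
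Lemma \ref{first} then gives the limit of $\hat V_1$.
The residual correction, and each systematic term with $\mu_k\ne0$, converge to the required limits by (\ref{avg}) and (\ref{lln}).
A term with $\mu_k=0$ is $O_P(|\zeta|)$ by (\ref{deg}).
Finally, $|\sum_a\alpha_k^a|\ge\mathcal A_k/2$.
By Minkowski's inequality the terms with $k>K$ are together bounded by the right side of (\ref{rem}), with
$\omega_a=\sum_{k>K}|\alpha_k^a|^2/(k^2\mathcal A_k)$.
Since $\sum_a\omega_a\le1/K$, they are negligible as $K\to\infty$.
\end{proof}

\subsubsection{The original order}
We first bound the covariance between batches, and then prove a law of large numbers within batches.

\begin{lemma}\label{out}
For stratified resampling $|\Lambda_t^{\rm out}|\lesssim1/L+1/N$.
For systematic resampling in the original order under Condition \ref{c5},
$|E\Lambda_t^{\rm out}|\lesssim1/L+1/N$ and $E\Lambda_t^{\rm res}\lesssim1$.
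\end{lemma}
\begin{proof}
For stratified resampling $C^{ab}=-\sum_p\nu_p(a)\nu_p(b)$ when $a\ne b$.
The sets $B_t$ are intervals, so at most $\lceil N/L\rceil$ strata meet more than one of them.
This gives the first claim.

For systematic resampling fix $a\ne b$.
Use (\ref{given}) with the shorter arc $I$, let $d=|I|$, and let $O$ be the other arc.
We show that, for some $\lambda>0$,
\begin{equation}\label{decay}
\big|E\big(c_t^2C^{ab}m_t(X_t^a)m_t(X_t^b)\mid\G_t\big)\big|\lesssim(1+d)^{-3}+\exp(-\lambda N).
\end{equation}
We may assume that $d\ge1$ and that $N$ is large.
Since $1-|\chi_t(x,1)|\le2\pi M_tG_t(x)$, Condition \ref{c5} gives $\inf_xM_tG_t(x)=g_0>0$.
By Hoeffding's inequality, $\sum_{i\in O}G_t(X_t^i)\ge g_0N/4$ outside an event of conditional probability $\exp(-\lambda N)$.

Work off that event and condition also on all particles outside $I$.
Put $y=d^{-1}\sum_{i\in I}G_t(X_t^i)\in[0,\bar G]$ and write $c_t=\beta+dy/N$.
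Expand $\alpha_k^a\alpha_k^b$ in (\ref{given}) and use $\sum_iw^i=N$.
Then $c_t^2\alpha_k^a\alpha_k^b\,e(k\sum_Iw^i)$ is a signed sum of four terms
\[
\Phi(y)=(\beta+dy/N)^2\,e\Big(-\frac{kN\beta'}{\beta+dy/N}\Big),\qquad g_0/4\le\beta'\le\beta\le\bar G,
\]
where $\beta$ and $\beta'$ do not depend on the particles in $I$.

Multiply $\Phi$ by a fixed smooth function equal to one on $[0,\bar G]$ and supported in $[-g_0/8,\bar G+1]$.
Write the product as $\int\hat\Phi(v)e(vy)\,dv$.
On the support, the derivative of the phase has modulus at least $2u_0|k|d$ for a constant $u_0>0$.
Its derivatives of orders one to five are $O(|k|d)$.
For $|v|\le u_0|k|d$, four integrations by parts give $|\hat\Phi(v)|\lesssim(|k|d)^{-4}$.
For the other $v$, independence and Condition \ref{c5} give $|Ee(vy)|\le\varrho^d$ with a constant $\varrho<1$.
The Cauchy--Schwarz and Plancherel relations give $\int|\hat\Phi|\lesssim(|k|d)^{1/2}$. Therefore
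\[
|E\Phi(y)|\lesssim(|k|d)^{-3}+(|k|d)^{1/2}\varrho^d .
\]
Multiplying by $k^{-2}$ and summing proves (\ref{decay}).

For each $d$ there are at most $2N$ ordered pairs $(a,b)$.
At most $2(d+1)\lceil N/L\rceil$ of them have $a\not\sim b$, because their arc must cross a boundary between batches.
The batches $B_t$ and $\Gamma_t$ are $\G_t$-measurable, so summing (\ref{decay}) gives both claims.
\end{proof}

By Lemmas \ref{indep} and \ref{out}, (\ref{lln}) holds in both cases of Theorem \ref{ordered}.
Fix $L$. Give the batches i.i.d.\ uniform marks, included in $\G_0$ and inherited by all descendants.
Let $\tilde X_t^a$ be a particle together with its mark.

\begin{lemma}\label{pattern}
Under the assumptions of Theorem \ref{ordered}, let $t\le n$, $\ell\ge1$, and $F_a=F(\tilde X_t^a,\ldots,\tilde X_t^{a+\ell-1})$ for a bounded measurable $F$.
Then $N^{-1}\sum_aF_a$ converges in probability to a constant.
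\end{lemma}
\begin{proof}
At $t=0$ the sequence $F_a$ has finite range dependence and a periodic distribution, so the claim holds.
Suppose that it holds at a time $t<n$.

We first show that the fractional parts of the $\theta^a$ are equidistributed, in the sense that
\begin{equation}\label{equi}
N^{-1}\sum_ae(k\theta^a)F_a\to_P0\qquad\text{for all $k\ne0$ and all bounded }F.
\end{equation}
The relevance of this property to stratified resampling was identified in \cite{FJ}. We prove it by van der Corput's method.
For fixed $K$, average the sum over $K$ shifts and apply the Cauchy--Schwarz inequality.
The squared modulus of the sum in (\ref{equi}) is then at most
\[
N^{-1}\sum_a\Big|K^{-1}\sum_{s<K}e\big(k(\theta^{a+s}-\theta^a)\big)F_{a+s}\Big|^2+o(1).
\]
By (\ref{lln}) we may replace each $w^i$ here by $\bar w_t(X_t^i)$, with error $o_P(1)$.

Let $x_i$ be the parent of $X_t^i$ and $\rho(x)=|\chi_t(x,k/\eta_t(G_t))|<1$.
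Expand the square and consider a term with shifts $s'\ge s+\ell+g$.
At least $g$ consecutive particles enter this term only through the exponential.
Its mean given $\G_t$ is therefore $\lesssim\prod\rho(x_i)\le g^{-1}\sum\rho(x_i)^g$, with $i$ running over those particles.
The resulting expression thus has conditional mean
\[
\lesssim(\ell+g)/K+N^{-1}\sum_i\rho(x_i)^g .
\]
For $t\ge1$ the last average, multiplied by $\Gamma_t$, has mean $\gamma_{t-1}(G_{t-1}\rho^g)$, which vanishes as $g\to\infty$.
For $t=0$, $\rho$ is a constant.
Letting $N$, $K$ and $g$ tend to infinity in this order proves (\ref{equi}).

Let $\psi(\theta,w_0,\ldots,w_D)$ be continuous and periodic in $\theta$.
Approximate it uniformly on compact sets by its Fej\'er means in $\theta$.
Then (\ref{lln}), (\ref{equi}) and the induction hypothesis show that
\begin{equation}\label{local}
N^{-1}\sum_a\psi(\theta^a,w^a,\ldots,w^{a+D})F_a
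\end{equation}
converges in probability to a constant.
The same holds if, for each $\varepsilon>0$, $\psi$ lies between two such functions whose integrals over a period differ by at most $\varepsilon$.

Now let $a(p)$ be the parent of the $p$th particle at time $t+1$.
Mutations are conditionally independent, so it is enough to prove the convergence of
\[
N^{-1}\sum_pF(\tilde X_t^{a(p)},\ldots,\tilde X_t^{a(p+\ell-1)})
\]
for every bounded $F$.
For stratified resampling the $a(p)$ are independent given $\F_t$, and we may replace this average by its conditional mean.
Since $a(p)$ is nondecreasing, $\sum_p\{a(p+\ell-1)-a(p)\}\le\ell N$.
So the terms with $a(p+\ell-1)-a(p)>D$ contribute $\lesssim\ell/D$.
Group the other terms by $a=a(p)$ and by the offsets $a(p+i)-a(p)$.
Up to boundary terms, this gives finitely many sums of the form (\ref{local}).

For stratified resampling, $\psi$ is a sum over integers $p$ of products of lengths of intersections of intervals, and is continuous.
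For systematic resampling, $\psi$ counts the integers in an interval whose endpoints are $\theta$ plus continuous functions of the weights.
It therefore has the required continuous upper and lower bounds.
Letting $D\to\infty$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordered}]
Fix $L$. Since $\xi^a\le w^a+2$, we have $c_t\xi_t^a\le3\bar G$.
So $Y_B$ and $V_L^\circ$ are bounded by constants depending on $L$.
With probability tending to one, the intervals $B_n$ also have bounded length.
Two particles belong to the same batch exactly when their marks agree.
Hence $N^{-1}\sum_BY_B^2$ is $\Gamma_n^2$ times a finite sum of averages covered by Lemma \ref{pattern}.
Since
\[
V_L^\circ=N^{-1}\sum_BY_B^2-2L\gamma\hat\gamma+L\gamma^2+O(1/N),
\]
$V_L^\circ$ converges to a constant $v_L$ in probability and in mean.
Also $\hat V_L-V_L^\circ\to_P0$.

The increments of the martingale for each batch are orthogonal, so
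\[
EV_L^\circ=N\Var(\hat\gamma)-\sum_{t<n}E\Lambda_t^{\rm out}.
\]
Lemma \ref{out} gives $\limsup_N|N\Var(\hat\gamma)-v_L|\lesssim1/L$ for every $L$.
Thus $N\Var(\hat\gamma)$ has a limit $\sigma^2$, and $|v_L-\sigma^2|\lesssim1/L$.
A diagonal argument gives consistency for slowly growing $L$.

For stratified resampling, Lemmas \ref{first}, \ref{indep} and \ref{out} give
$\hat V_L=\Lambda_N+O(1/L)+o_P(1)$ for every sequence $L=o(N)$.
Constant sequences show that $\Lambda_N\to_P\sigma^2$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{filter}]
We have $\hat\eta-\eta_n(\varphi)=\hat\gamma(\bar\varphi)/\Gamma_n$, and the first assertion follows from (\ref{lln}).
Each $\tilde V$ is a quadratic form in the test function.
It converges at $\bar\varphi$, $1$ and $\bar\varphi+1$, where a slowly growing $L$ is chosen to serve all three.
By polarization, $\tilde V(\bar\varphi-\delta)-\tilde V(\bar\varphi)\to_P0$ for any random $\delta\to_P0$.
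Take $\delta=\hat\eta-\eta_n(\varphi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Car} Carlstein, E. (1986). The use of subseries values for estimating the variance of a general statistic from a stationary sequence. \emph{Ann. Statist.} 14.
\bibitem{CCF} Carpenter, J., Clifford, P. and Fearnhead, P. (1999). Improved particle filter for nonlinear problems. \emph{IEE Proc. Radar Sonar Navig.} 146.
\bibitem{CL} Chan, H. P. and Lai, T. L. (2013). A general theory of particle filters in hidden Markov models and some applications. \emph{Ann. Statist.} 41.
\bibitem{DM} Del Moral, P. (2004). \emph{Feynman--Kac Formulae}. Springer.
\bibitem{DCM} Douc, R., Capp\'e, O. and Moulines, E. (2005). Comparison of resampling schemes for particle filtering. arXiv:cs/0507025.
\bibitem{DG} Du, Q. and Guyader, A. (2021). Variance estimation in adaptive sequential Monte Carlo. \emph{Ann. Appl. Probab.} 31.
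\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9.
\bibitem{FJ} Flenghi, R. and Jourdain, B. (2023). Central limit theorem for the stratified resampling mechanism. arXiv:2308.02186.
\bibitem{GCW} Gerber, M., Chopin, N. and Whiteley, N. (2019). Negative association, ordering and convergence of resampling methods. \emph{Ann. Statist.} 47.
\bibitem{GSS} Gordon, N. J., Salmond, D. J. and Smith, A. F. M. (1993). Novel approach to nonlinear/non-Gaussian Bayesian state estimation. \emph{IEE Proc. F} 140.
\bibitem{HR} Hartley, H. O. and Rao, J. N. K. (1962). Sampling with unequal probabilities and without replacement. \emph{Ann. Math. Statist.} 33.
\bibitem{HT} Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.} 47.
\bibitem{JLP} Janati, Y., Le Corff, S. and Petetin, Y. (2024). Variance estimation for sequential Monte Carlo algorithms: a backward sampling approach. \emph{Bernoulli} 30.
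\bibitem{Kit} Kitagawa, G. (1996). Monte Carlo filter and smoother for non-Gaussian nonlinear state space models. \emph{J. Comput. Graph. Statist.} 5.
\bibitem{LW} Lee, A. and Whiteley, N. (2018). Variance estimation in the particle filter. \emph{Biometrika} 105.
\bibitem{LC} Liu, J. S. and Chen, R. (1998). Sequential Monte Carlo methods for dynamic systems. \emph{J. Amer. Statist. Assoc.} 93.
\bibitem{McC} McCarthy, P. J. (1969). Pseudo-replication: half samples. \emph{Rev. Int. Statist. Inst.} 37.
\bibitem{OD} Olsson, J. and Douc, R. (2019). Numerically stable online estimation of variance in particle filters. \emph{Bernoulli} 25.
\bibitem{Sae} Saegusa, T. (2014). Bootstrapping two-phase sampling. arXiv preprint.
\bibitem{BV} van Berkel, K. and Vondenhoff, E. (2026). Exact and approximation formulas for second-order inclusion probabilities in randomized systematic sampling with unequal probabilities and without replacement. \emph{Survey Methodology}.
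\end{thebibliography}
\end{document}
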